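# A short proof of Sun's theorem on the boundary case of the supercritical deformed Hermitian–Yang–Mills equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Sun proved that, in a boundary case of the supercritical deformed Hermitian–Yang–Mills equation, the approximating equations are uniquely solvable and a sequence of their solutions converges pointwise to a quasi-plurisubharmonic function. We give a short proof. We compare the solution with a solution of the same equation with a different density. By Gårding's inequality the degenerating constant cancels, and one elementary iteration gives convergence at every point. The proof also removes Sun's bigness hypothesis and his extra hypothesis in dimension three.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n\ge3$, and fix $\theta\in(0,\pi)$. Write $dd^c=i\partial\bar\partial$ and $dV=\omega^n/\int_M\omega^n$. We identify a real $(1,1)$-form with its Hermitian matrix in an $\omega$-unitary frame.

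If $X$ has eigenvalues $\lambda_j$, put $\theta_j=\operatorname{arccot}\lambda_j\in(0,\pi)$ and
$$
Q(X)=\sum_j\theta_j,\qquad P(X)=\max_j\sum_{l\ne j}\theta_l,
$$
$$
G(X)=\operatorname{Re}\det(X+iI)-\cot\theta\,\operatorname{Im}\det(X+iI).
$$
Thus $G(X)\,\omega^n=\operatorname{Re}(X+i\omega)^n-\cot\theta\operatorname{Im}(X+i\omega)^n$. The supercritical deformed Hermitian–Yang–Mills (dHYM) equation is $G(X)=0$ on the branch $Q(X)=\theta$.

Let $\alpha$ be a smooth closed real $(1,1)$-form, and let $f\ge0$ be smooth with $\int f\,dV=1$. Put $\alpha_t=\alpha+t\omega$ and $c_t=\int G(\alpha_t)\,dV$. The approximating equation is
$$
G(\alpha_t+dd^c\varphi_t)=c_tf,\qquad Q(\alpha_t+dd^c\varphi_t)\le\theta,\qquad \sup_M\varphi_t=0. \tag{$E_t$}
$$
Sun describes the branch by $P<\theta$ and $Q<\Theta$, for a fixed $\Theta\in(\theta,\pi)$. By (2.2) below this is equivalent.

### Previous results

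**Theorem (Sun [Su, Theorem 1.1]).** *Let $\alpha=\chi+\tilde\chi$ with $c_0=0$. Suppose that $P(\chi+dd^cv)\le\theta$ for some $v\in C^2(M)$, and that $[\tilde\chi]$ is nef and big. Then $(E_t)$ has a unique smooth solution for $0<t\le1$. Along some sequence $t_j\downarrow0$, the solutions converge pointwise to an $(\alpha-\cot\theta\,\omega)$-psh function, provided that one of the following holds:*

1. *$n\ge4$;*
2. *$n=3$ and $\theta\le\pi/2$;*
3. *$n=3$, $\theta>\pi/2$, and the eigenvalues of $\chi+dd^cv$ lie in the closure of the cone $\{\sigma_1>0,\ \sigma_2>0\}$.*

Compactness alone gives convergence almost everywhere. The difficulty is convergence at every point.

For $n\ge4$, Sun's proof uses three families of auxiliary Monge–Ampère equations, each followed by a De Giorgi iteration. It also uses Berman's approximation of envelopes, and an intermediate dHYM equation with negative right side that needs its own continuity argument. Dimension three requires two further arguments.

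There has been later work on the boundary case.

- Murakami [Mu] proves existence and uniqueness of a non-pluripolar weak solution, without bigness. He constructs it as an $L^1$ limit, using viscosity and pluripotential theory.
- Fu, Yau, Zhang and Zhang [FYZZ] obtain a bounded solution that is smooth off finitely many divisors. They assume that $[\alpha]$ itself contains a smooth form with $P\le\theta$.
- Relative $L^\infty$ estimates with applications to the dHYM equation are developed in [DC].

These results address other questions, and I know of no proof of Sun's pointwise statement other than his own.

### What is new

We assume only the following.

> **(H)** $c_0=0$, and for every $t>0$ the class $[\alpha_t]$ contains a smooth form $Y_t$ with $P(Y_t)<\theta$.

Sun's hypotheses imply (H). Indeed, nefness gives a Kähler form in $[\tilde\chi+t\omega]$. Adding it to $\chi+dd^cv$ makes $P<\theta$. This strict inequality persists when $v$ is replaced by a $C^2$-close smooth function. The following theorem therefore contains Sun's.

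**Theorem A.** *Assume (H), with any $n\ge3$ and any $\theta\in(0,\pi)$.*

*(a) For every $t>0$, equation $(E_t)$ has a unique smooth solution.*

*(b) There is a sequence $t_j\downarrow0$ in $(0,1]$ such that $\varphi_{t_j}+2^{-j}$ decreases to an $(\alpha-\cot\theta\,\omega)$-psh function $\varphi\not\equiv-\infty$. In particular, $\varphi_{t_j}(x)\to\varphi(x)$ for every $x\in M$.*

The proof occupies Sections 2–5. The new step is in Sections 4 and 5, and consists of one maximum principle comparison and one geometric series. It uses no Monge–Ampère equation, envelope, capacity or viscosity solution, and it is the same for all dimensions and phases.

Section 6 is not needed for Theorem A. It shows that the whole family $\varphi_t$ converges pointwise, and it recovers Sun's corollary on bounded weak solutions.

### Results used

Besides the maximum principle and linear algebra, the proof of Theorem A uses three published results.

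**(G) Gårding's theorem [Gå].** Let $H$ be a real homogeneous polynomial of degree $n$ on a real vector space, with $H(e)>0$. Suppose that $s\mapsto H(x+se)$ has only real roots, for every $x$. Then the set of $x$ for which all these roots are $\le0$ is convex, and $H^{1/n}$ is concave on it.

**(T) Compactness and integrability ([GZ, Chapter 8], [Ti]).** Fix $b>0$. The $b\omega$-psh functions $u$ with $\sup u=0$ form a compact subset of $L^1(dV)$. They satisfy $\int e^{-a_0u}dV\le A_0$ with uniform constants $a_0,A_0>0$.

**(C) Chen's theorem ([Ch, Section 5]; Proposition 1.6 of arXiv:2005.12202).** Let $n\ge4$ and $0<\theta<\Theta<\pi$. Let $Z$ be a smooth closed real $(1,1)$-form with $P(Z)<\theta$ and $Q(Z)<\Theta$. If $g\ge0$ is smooth and $\int g\,dV=\int G(Z)\,dV$, then some smooth $X=Z+dd^c\phi$ satisfies $G(X)=g$ and $P(X)<\theta$.

Result (C) is the nondegenerate existence theorem from which Sun also starts. We use only its existence statement, and it supplies no bound as $t\to0$. No result of [Su] is used.

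### Credit for ideas

Estimates by comparison with an auxiliary equation come from Chen–Cheng [CC] and Guo–Phong–Tong [GPT]. Solutions of the same equation with a modified density appear in the stability and uniqueness arguments of [Ko], [BEGZ] and [Mu]. Our iteration on exponents is in the spirit of Moser's. Passing from a stability estimate to a monotone subsequence is also Sun's last step.

The convexity of $\{Q\le\theta\}$ is due to Yuan [Yu], and I do not claim Lemma 1 as new. Part (a) also follows from Lin's general solvability theorem [Li]; see also Ballal [Ba]. We deduce it directly from (C).

## 2. The operator

Since $\lambda_j+i=e^{i\theta_j}/\sin\theta_j$, we have
$$
G=\frac{\sin(\theta-Q)}{\sin\theta\,\prod_l\sin\theta_l},\qquad
\frac{\partial G}{\partial\lambda_j}=\frac{\sin(\theta-Q+\theta_j)}{\sin\theta\,\prod_{l\ne j}\sin\theta_l}. \tag{2.1}
$$
In a frame diagonalizing $X$, the derivative $DG(X)$ is diagonal with entries $\partial G/\partial\lambda_j$. It is therefore positive definite when $P(X)<\theta$. Also $P<\theta$ implies $Q<\theta+\pi$, so (2.1) gives
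$$
K:=\{Q\le\theta\}=\{P<\theta,\ G\ge0\}. \tag{2.2}
$$
Every $X\in K$ satisfies $X>\cot\theta\,I$, because each $\theta_j<\theta$. Both $P$ and $Q$ decrease when $X$ increases.

**Lemma 1.** *The sets $K$ and $\{P<\theta\}$ are convex. If $X_0,X_1\in K$, $0<r<1$ and $X\ge(1-r)X_0+rX_1$, then*
$$
G(X)\ge r^nG(X_1). \tag{2.3}
$$

*Proof.* As $s$ runs through $\mathbb R$, the function $Q(X+sI)$ decreases strictly from $n\pi$ to $0$. It takes each of the values $\theta,\theta+\pi,\dots,\theta+(n-1)\pi$ once. So the degree $n$ polynomial $s\mapsto G(X+sI)$ has $n$ real roots, and they are all $\le0$ exactly when $X\in K$.

Consider the homogeneous polynomial
$$
H(X,y)=\operatorname{Re}\det(X+iyI)-\cot\theta\operatorname{Im}\det(X+iyI).
$$
It equals $y^nG(X/y)$ for $y\neq0$ and $\det X$ for $y=0$. Hence (G) applies with $e=(I,0)$. Restricting to $y=1$ shows that $K$ is convex and that $G^{1/n}$ is concave on $K$.

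Thus $X_r=(1-r)X_0+rX_1$ lies in $K$, and $G(X_r)\ge r^nG(X_1)$. The segment from $X_r$ to $X\ge X_r$ stays in $K$, where $DG>0$. This proves (2.3).

By Cauchy interlacing, $P(X)$ is the maximum of $Q(X|_W)$ over complex hyperplanes $W$. The convexity just proved, in dimension $n-1$, shows that $\{P\le\theta'\}$ is convex for every $\theta'\in(0,\pi)$. Take the increasing union over $\theta'<\theta$. ∎

## 3. Proof of Theorem A(a)

**Uniqueness.** Suppose that $X_0$ and $X_1=X_0+dd^cw$ take values in $K$ and that $G(X_0)=G(X_1)$. Then
$$
\Big(\int_0^1DG\big((1-s)X_0+sX_1\big)\,ds\Big)[dd^cw]=0.
$$
This linear equation is elliptic because $K$ is convex. By the strong maximum principle, $w$ is constant.

**Positivity of $c_t$.** For closed $X$, the integral $\int G(X)\,dV$ depends only on $[X]$. Hence $\frac{d}{dt}c_t=\int\operatorname{tr}DG(Y_t)\,dV>0$ for $t>0$. Since $c_0=0$, we get $c_t>0$.

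**Existence.** Put $\delta=(\pi-\theta)/3$. Call $t>0$ *good* if $[\alpha_t]$ contains a smooth form $Z$ with $P(Z)<\theta$ and $Q(Z)<\theta+\delta$.

*Step 1: if $t$ is good, then $(E_t)$ is solvable.* For $n\ge4$ this is (C) together with (2.2).

For $n=3$, take a flat elliptic curve $(E,\omega_E)$. On $(M\times E,\omega+\omega_E)$, use the angle $\theta'=\theta+\delta$ and the form $Z'=Z+\cot\delta\,\omega_E$. Then
$$
P(Z')=\max\{P(Z)+\delta,\ Q(Z)\}<\theta',\qquad Q(Z')<\theta+2\delta<\pi.
$$
By (2.1), the operator $G'$ of the product satisfies
$$
G'(X+\cot\delta\,\omega_E)=\kappa\,G(X),\qquad \kappa=\frac{\sin\theta}{\sin\theta'\sin\delta}>0,
$$
for every form $X$ on $M$. By (C) we can solve $G'(Z'+dd^c\phi)=\kappa c_tf$ with $Q\le\theta'$ and $\sup\phi=0$. By uniqueness, $\phi$ is invariant under translations of $E$, so it is a function on $M$. The form $X=Z+dd^c\phi$ satisfies $G(X)=c_tf$ and $Q(X)\le\theta$, as required.

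*Step 2: every $t>0$ is good.* All large $t$ are good, and any number larger than a good number is good. Fix $\varepsilon>0$, and choose $N>0$ with $Y_\varepsilon\ge-N\omega$.

Let $T>\varepsilon$ be good. Step 1 gives $X\in[\alpha_T]$ with $Q(X)\le\theta$. For $0<r\le\frac12$, put $Z=(1-r)X+rY_\varepsilon$. Lemma 1 gives $P(Z)<\theta$.

The function $\operatorname{arccot}$ is $1$-Lipschitz, and $|\partial_\sigma\operatorname{arccot}(\sigma\lambda)|=|\lambda|/(1+\sigma^2\lambda^2)\le1$ for $\sigma\ge\frac12$. Therefore
$$
Q(Z)\le Q\big((1-r)X-rN\omega\big)\le\theta+nr(1+N).
$$
Fix $r$ with $nr(1+N)<\delta$. This choice does not depend on $T$, and it makes $\varepsilon+(1-r)(T-\varepsilon)$ good. By iteration, every $t>\varepsilon$ is good. Since $\varepsilon$ was arbitrary, (a) follows. ∎

## 4. An iteration lemma

This lemma involves no differential equation. Write $w_+=\max(w,0)$.

**Lemma 2.** *Let $\mu$ be a smooth positive volume form of mass $1$. Let $\varphi\le0$ be a smooth function, and let $\mathcal S$ be a family of smooth nonpositive functions. Suppose that there are constants $a>0$ and $A\ge1$ with the following properties.*

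*(i) $\int e^{-au}d\mu\le A$ for all $u\in\mathcal S\cup\{\varphi\}$.*

*(ii) For every smooth $h>0$ with $\int h\,d\mu=1$, there is $\psi\in\mathcal S$ such that, for all $u\in\mathcal S$ and $0<r<1$, we have $r^nh\le A$ at each maximum point of $(1-r)u+r\psi-\varphi$.*

*Then there is $C=C(n,a,A)$ such that, for all $u\in\mathcal S$ and $k\ge a$,*
$$
u-\varphi\le C\qquad\text{and}\qquad u-\varphi\le e^{Ck}\int(u-\varphi)_+\,d\mu+\frac{C}{\sqrt k}. \tag{4.1}
$$

*Proof.* Let $L=\sup_{u\in\mathcal S}\max_M(u-\varphi)_+$. It is finite, since $L\le\max(-\varphi)$. Fix $u\in\mathcal S$, and put
$$
w=u-\varphi,\qquad m(k)=\frac1k\log\int e^{kw_+}d\mu .
$$
Then $m(k)\ge0$, and $m(k)\to\max w_+$ as $k\to\infty$.

Given $k\ge a$, apply (ii) with
$$
h=\frac{e^{kw}}{\int e^{kw}d\mu}\ \ge\ e^{k(w-m(k))},\qquad r=\frac a{4k}.
$$
Let $x$ be a maximum point of $\Phi=(1-r)u+r\psi-\varphi$. The bound $r^nh(x)\le A$ gives
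$$
w(x)\le\ell:=m(k)+\frac1k\log\frac A{r^n}.
$$
Since $u\le0$, $\psi\in\mathcal S$ and $\ell\ge0$, we have everywhere on $M$
$$
w+r\psi\le\Phi\le\Phi(x)=(1-r)\,w(x)+r\,(\psi-\varphi)(x)\le\ell+rL .
$$
As $\ell+rL-r\psi\ge0$, this gives $4kw_+\le4k\ell+aL-a\psi$. Exponentiate, integrate, and apply (i) to $\psi$:
$$
m(4k)\le\ell+\frac{aL+\log A}{4k}\le m(k)+\frac{C_1}{\sqrt k}+\frac{aL}{4k},
$$
where $C_1=C_1(n,a,A)$. Summing over $k,4k,16k,\dots$ yields
$$
\max w_+\le m(k)+\frac{2C_1}{\sqrt k}+\frac{aL}{3k}. \tag{4.2}
$$

First take $k=a$. Since $w_+\le-\varphi$, (i) gives $m(a)\le a^{-1}\log A$. Taking the supremum over $u$ in (4.2), we obtain
$$
L\le a^{-1}\log A+2C_1a^{-1/2}+L/3.
$$
So $L\le C(n,a,A)$, which is the first estimate.

For general $k$, the inequalities $\log y\le y-1$ and $e^z-1\le ze^z$ give $m(k)\le e^{kL}\int w_+\,d\mu$. Inserting this in (4.2) gives the second estimate. ∎

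## 5. Proof of Theorem A(b)

For $0<t\le1$, put
$$
\mathcal S_t=\{u\in C^\infty(M):\ \sup u=0,\ Q(\alpha_t+dd^cu)\le\theta\},\qquad d\mu=\tfrac12(1+f)\,dV.
$$
Then $\varphi_s\in\mathcal S_s\subset\mathcal S_t$ for $s\le t$. We check the hypotheses of Lemma 2 for $\mathcal S_t$ and $\varphi_t$, with constants independent of $t$.

**Hypothesis (i).** Every $u\in\mathcal S_t$ satisfies $\alpha_t+dd^cu>\cot\theta\,\omega$. So $u$ is $b\omega$-psh for a fixed $b$, and (i) follows from (T). By Hölder's inequality, $a$ and $A$ may be chosen to depend on $f$ only through $\|f\|_{L^q}$, for any fixed $q>1$. We take $A\ge2$.

**Hypothesis (ii).** Given $h$, apply part (a) with $f$ replaced by $\frac12(1+f)h$. This gives $\psi\in\mathcal S_t$ with
$$
G(\alpha_t+dd^c\psi)=c_t\cdot\tfrac12(1+f)\,h .
$$
At a maximum point of $(1-r)u+r\psi-\varphi_t$ we have
$$
\alpha_t+dd^c\varphi_t\ \ge\ (1-r)(\alpha_t+dd^cu)+r(\alpha_t+dd^c\psi).
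$$
By (2.3), at that point
$$
c_tf\ \ge\ r^n\,c_t\cdot\tfrac12(1+f)\,h .
$$
The degenerating constant $c_t>0$ cancels, and $r^nh\le2$.

Lemma 2 now gives, for all $0<s\le t\le1$ and $k\ge a$,
$$
\max_M(\varphi_s-\varphi_t)\le e^{Ck}\,\|\varphi_s-\varphi_t\|_{L^1(\mu)}+\frac C{\sqrt k}, \tag{5.1}
$$
with $C$ independent of $s$, $t$ and $k$.

By (T), there is a sequence $t_j\downarrow0$ along which $\varphi_{t_j}$ converges in $L^1(dV)$, and hence in $L^1(\mu)$. In (5.1), choose first $k$ large and then $j$ large. This shows that
$$
\sup_{l\ge j}\ \max_M(\varphi_{t_l}-\varphi_{t_j})\longrightarrow0\qquad(j\to\infty).
$$
After passing to a subsequence, we have $\varphi_{t_{j+1}}\le\varphi_{t_j}+2^{-j-1}$ on $M$. So $\varphi_{t_j}+2^{-j}$ decreases at every point to a function $\varphi$, and the $L^1$ bound gives $\varphi\not\equiv-\infty$.

For each $t>0$, the terms of this sequence are eventually $(\alpha_t-\cot\theta\,\omega)$-psh. Hence so is their decreasing limit. Letting $t\to0$ shows that $\varphi$ is $(\alpha-\cot\theta\,\omega)$-psh. This proves Theorem A, and with it Sun's theorem. ∎

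## 6. Two complements

### The whole family converges

**Proposition B.** *Under (H), $\varphi_t(x)\to\varphi(x)$ as $t\to0$, for every $x\in M$. The limit does not depend on $f$.*

*Proof.* We first show that the $L^1$ diameter of $\mathcal S_t$ tends to $0$.

On $K$, the angle $\theta-Q+\theta_j$ lies in $[\theta_j,\theta]$. Its sine is therefore at least $\min(\sin\theta_j,\sin\theta)\ge\sin\theta_j\sin\theta$. By (2.1),
$$
\partial G/\partial\lambda_j\ge\sin\theta_j\ge(1+|\lambda_j|)^{-1}\quad\text{on }K. \tag{6.1}
$$

Let $u_0,u_1\in\mathcal S_t$. Put $w=u_1-u_0$ and $X_s=\alpha_t+dd^c(u_0+sw)$. Let $\rho=1+|X_0|+|X_1|$, with operator norms. The forms $X_0,X_1$ are bounded below by $\cot\theta\,\omega$, and the integrals of their traces depend only on $[\alpha_t]$. Hence $\int\rho\,dV\le C$.

We have $G(X_1)-G(X_0)=\int_0^1DG(X_s)[dd^cw]\,ds$, and
$$
DG(X_s)[\eta]\,\omega^n=n\,\eta\wedge\big(\operatorname{Re}(X_s+i\omega)^{n-1}-\cot\theta\operatorname{Im}(X_s+i\omega)^{n-1}\big).
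$$
The last factor is closed. Multiply the first identity by $-\arctan w$, integrate by parts, and use (6.1):
$$
\int\frac{|\partial w|^2}{(1+w^2)\,\rho}\,dV\le\int\arctan(w)\,\big(G(X_0)-G(X_1)\big)\,dV\le\pi c_t .
$$
The last step holds because $G(X_0)$ and $G(X_1)$ are nonnegative with integral $c_t$. By Cauchy–Schwarz, $\|d\arctan w\|_{L^1}\le C\sqrt{c_t}$, which tends to $0$ with $t$.

By (T), any sequence of such pairs with $t\to0$ has a subsequence converging in $L^1$ to a pair $(u_0^*,u_1^*)$ of $b\omega$-psh functions with supremum $0$. The function $\arctan(u_1^*-u_0^*)$ has zero distributional derivative. So $u_1^*$ and $u_0^*$ differ by a constant, which must be $0$. This proves the claim about the diameter.

Now (5.1) gives $\varphi_s\le\varphi_t+\varepsilon(t)$ for all $s\le t$, where $\varepsilon(t)\to0$. Hence $\limsup_{s\to0}\varphi_s\le\liminf_{t\to0}\varphi_t$ at every point, so the limit exists and equals $\varphi$.

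The family $\mathcal S_t$ does not depend on $f$. The limits for two densities therefore agree almost everywhere. Being quasi-psh, they agree everywhere. ∎

### Bounded weak solutions

Assume Sun's hypotheses on $\chi$ and $\tilde\chi$, without conditions 1–3. Let $U_t$ be the largest nonpositive $(\tilde\chi+t\omega)$-psh function, and let $U$ be the decreasing limit of $U_t$ as $t\downarrow0$. The next statement contains [Su, Corollary 1.2]. It is the only place where we use bigness.

**Proposition C.** *We have $\varphi_t\ge U-C$ for $0<t\le1$. If $U$ is bounded, then $\varphi$ is bounded and solves $G(\alpha+dd^c\varphi)\,\omega^n=0$ in the Bedford–Taylor sense.*

*Proof.* If $P(W)\le\theta$ and $B\ge0$, then
$$
G(W+B)\ge G(W)+\det B. \tag{6.2}
$$
To see this, diagonalize $B$ and expand in principal submatrices:
$$
G(W+B)=\sum_{J\subset\{1,\dots,n\}}G(W_J)\prod_{j\notin J}B_{jj},\qquad G(W_\emptyset)=1.
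$$
For proper nonempty $J$, interlacing gives $Q(W_J)\le\theta$, so $G(W_J)\ge0$. This proves (6.2).

By smoothing $v$, choose smooth functions $v_t\ge0$, uniformly bounded in $C^2$, such that $W=\chi+\frac t2\omega+dd^cv_t$ has $P(W)\le\theta$. Put $\beta=\tilde\chi+\frac t2\omega$. Its class is Kähler, and
$$
V:=\int\det\beta\,dV\ge\int\det\tilde\chi\,dV>0.
$$
We apply Lemma 2 to $\varphi_t-v_t$ and the family of smooth $\beta$-psh functions with supremum $0$. Hypothesis (i) follows from (T).

For (ii), Yau's theorem [Ya] gives a member $\psi$ of the family with $\det(\beta+dd^c\psi)=\frac V2(1+f)h$. At the maximum point in (ii), we have $\beta+dd^c(\varphi_t-v_t)\ge r(\beta+dd^c\psi)$. So (6.2) gives
$$
c_tf\ge-C+r^n\,\tfrac V2(1+f)\,h,
$$
which bounds $r^nh$ uniformly in $t$.

Thus $u\le\varphi_t+C$ for all $u$ in the family. In a Kähler class, every $\beta$-psh function is a decreasing limit of smooth ones [BK]. Applying this to $U_{t/2}$ gives $U\le U_{t/2}\le\varphi_t+C$.

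If $U$ is bounded, then $\varphi_{t_j}+2^{-j}$ is a uniformly bounded decreasing sequence of $b\omega$-psh functions. The powers of $b\omega+dd^c\varphi_{t_j}$ then converge weakly to those of $b\omega+dd^c\varphi$ [BT]. Expand $(E_{t_j})$ in these powers and use $c_{t_j}\to0$ to obtain the equation. ∎
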